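# Charge gap and Bragg absorption at the topological transition of one-dimensional bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field theory predicts that the transition between the Mott insulator (MI) and the Haldane insulator (HI) is driven by charged excitations at zero momentum, while the transition from the HI to the density wave (DW) leaves the charge gapped. We prove exact constraints of this kind for number-conserving chains with bounded occupation, at any coupling and with dipolar tails allowed. Wherever the translation-invariant ground state is unique and the charge gap is positive, the charge gap and the polarization are continuous, even if neutral excitations are gapless. Hence every continuous MI-HI transition closes the charge gap, and a DW that melts continuously with an open charge gap passes the Haldane index on to the new phase. A universal threshold separates the two cases in Bragg spectroscopy. The weight of $S(k,\omega)/k^2$ that accumulates at $k=\omega=0$ is zero at a charge-gapped transition and at least $1/4$ at the topological one. A solvable chain attains this bound.

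## I. Introduction

Two insulators can have the same symmetries and still be separated by a phase transition. Lattice bosons in one dimension provide a simple example. At integer filling, off-site repulsion produces a Haldane insulator between the Mott insulator and the density wave [1,2], and inversion symmetry keeps it distinct from the Mott insulator [2,3]. Evidence for the MI-HI transition has been reported with dipolar atoms [4].

Since no local order parameter marks this transition, Dalla Torre proposed to recognize it from its soft excitations [5]. Using sine-Gordon and Ising field theories and a non-local mean field, he found particles and holes at zero momentum at the MI-HI transition, and a neutral mode at $k=\pi$ at the HI-DW transition. Numerical gaps and Bragg spectra support this picture [6,7]. The derivation assumes a particular critical theory for each transition, so it does not show which features are forced by topology.

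Rigorous work has taken a different route. Tasaki turned the twist order parameter of Nakamura and Todo [8] into a $\mathbb Z_2$ index [9], and Ogata constructed indices for discrete symmetries [10]. The two constructions were recently shown to agree for on-site symmetries [11]. These indices are constant as long as the ground state is unique and *all* excitations are uniformly gapped. They do not tell us which gap closes at the MI-HI transition, and they cannot be followed through the HI-DW transition. The field theory of gapless topological phases suggests that a gap in the charged sector should suffice [12]. However, the gap-stability theorems known to us, such as those of Ref. [13], start from a fully gapped Hamiltonian.

In this article we prove that the charge gap alone protects the index, and that this gap is itself stable, with no assumption on the neutral spectrum. We then obtain an optimal lower bound on the long-wavelength Bragg absorption at the MI-HI transition. It is similar in spirit to the topological bounds on the structure factor of gapped two-dimensional phases [14], but it concerns a critical point.

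Section II defines the model and the observables. Section III proves the stability theorem, and Sec. IV derives its consequences for the two transitions. Section V shows that the absorption bound is optimal, and Sec. VI discusses the scope of the results. The energy inequality behind Sec. III is proved in the appendices.

## II. The Haldane insulator and its neighbors

We start from the extended Bose-Hubbard chain

$$H=\sum_x\Big[-t(b_x^\dagger b_{x+1}+{\rm H.c.})+\frac U2n_x(n_x-1)+\sum_{j\ge1}V_jn_xn_{x+j}\Big].\tag{1}$$

Occupations are restricted to $n_x\le n_{\max}$, with $n_{\max}$ finite but arbitrary. We fix an integer filling $0<\bar n<n_{\max}$ and write $q_x=n_x-\bar n$ and $N=\sum_xq_x$. Our results hold for the larger family

$$H=\sum_xK_x,\qquad K_x=T_{x,x+1}+\sum_{j\ge1}V_jq_xq_{x+j},\tag{2}$$

where $T$ is any Hermitian two-site operator that conserves particle number. The parameters $\lambda=(T,V)$ have finite norm $\|\lambda\|=\|T\|+\sum_jj|V_j|$, which allows $V_j\propto j^{-3}$. Constants denoted by $C$ depend only on $n_{\max}$ and on a bound on $\|\lambda\|$.

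### Charge gap

Let $e(\lambda,\nu)$ be the minimum of $\rho(K_0)$ over translation-invariant states $\rho$ with $\rho(q_0)=\nu$. It is convex in $\nu$ and Lipschitz in $\lambda$. Its one-sided derivatives $\mu_\pm$ at $\nu=0$ are the edges of the insulating lobe, and the charge gap is

$$\Delta_c=(\mu_+-\mu_-)/2 .$$

A *ground state* will mean a translation-invariant state with $\rho(q_0)=0$ that attains $e(\lambda,0)$. A *minimizer* is a translation-invariant state of least energy density, with no constraint on the filling. Ground states are minimizers of $H-\mu N$ exactly when $\mu\in[\mu_-,\mu_+]$. For $\mu_-<\mu<\mu_+$ there are no other minimizers.

We call $\lambda_*$ *regular* if it has exactly one ground state $\rho_*$. By compactness, all ground states then converge to $\rho_*$ on local observables as $\lambda\to\lambda_*$. By a *continuous transition* we mean one that takes place at a regular point. Regularity allows gapless excitations. It also allows DW order, since the two DW patterns combine into a single translation-invariant state.

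A minimizer $\rho$ has a Hilbert space of excitations (its GNS representation), with vacuum $\Omega$, translation operator $\mathsf U$ and Hamiltonian $H_\rho\ge0$. Vectors $A\Omega$, with $A$ acting on finitely many sites, are called *local*. Inequalities involving $H_\rho$ are meant on such vectors. For a real function $F$ of the occupations we write $\|F\|_2=\rho(F^2)^{1/2}$.

### Bragg weight and polarization

For a ground state, viewed as a minimizer of $H-\mu N$, the dynamical structure factor is the measure defined by

$$\langle q_0\Omega,e^{-i\tau H_\rho}\mathsf U^xq_0\Omega\rangle=\int e^{ikx-i\omega\tau}S(dk,d\omega).$$

A Bragg potential deposits energy at a rate proportional to $\omega S$. We study the integrated weight

$$W(\kappa,\omega_0)=\int_{|k|\le\kappa,\ \omega\le\omega_0}\frac{S(dk,d\omega)}{4\sin^2(k/2)},\qquad W(\kappa)=W(\kappa,\infty).\tag{3}$$

An atom at $k=0$ counts as infinite weight. By the $f$-sum rule, the part of $\int_\omega\omega S$ that is even in $k$ equals $E_{\rm kin}(1-\cos k)\,dk/2\pi$, where $E_{\rm kin}=-\rho([q_0,[q_0,T_{0,1}]])\le C$. Therefore

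$$W(\kappa)\le W(\kappa,\omega_0)+\frac{E_{\rm kin}\kappa}{2\pi\omega_0}.\tag{4}$$

Following den Nijs and Rommelse [15], we introduce integer heights by $h_x-h_{x-1}=q_x$ and $h_0=0$. Let $m_I$ be the average height over an interval $I$, and put

$$M_L=m_{[0,L)}=\sum_{z=1}^{L-1}(1-z/L)\,q_z .$$

The modulus of $\sum_z(1-z/L)e^{ikz}$ tends to $1/|2\sin(k/2)|$ as $L\to\infty$. Fatou's lemma then gives

$$W(\pi)\le\liminf_{L\to\infty}\|M_L\|_2^2 .\tag{5}$$

We say that $\rho$ has *finite weight* if $W(\pi)<\infty$. In that case the spectral theorem provides a stationary square-integrable field $u_x$, with no $k=0$ component, such that $q_x=u_x-u_{x-1}$. Its average $\bar u_L$ over $[0,L)$ satisfies

$$M_L=\bar u_L-u_0,\qquad \|\bar u_L\|_2^2=\int\frac{\sin^2(Lk/2)}{L^2\sin^2(k/2)}\,\frac{S(dk,d\omega)}{4\sin^2(k/2)}\ \xrightarrow[L\to\infty]{}\ 0.\tag{6}$$

The *polarization* is $P=-u_0$ modulo 1, as in the work of Aizenman, Goldstein and Lebowitz [16]. It is a translation-invariant random variable, because the $q_x$ are integers. It is therefore a constant if $\rho$ is ergodic, that is, extremal among translation-invariant states. Inversion reverses its sign, so an ergodic inversion-symmetric state of finite weight has $P=0$ or $P=1/2$.

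If $H_\rho$ has a gap above a nondegenerate vacuum, Eq. (4) shows that the weight is finite. Then $e^{2\pi iP}=\lim_L\rho(e^{2\pi iM_L})$ is the twist index of Refs. [8,9,11]. The MI has $P=0$ and the HI has $P=1/2$.

## III. The charge sector near a continuous transition

**Theorem 1.** *Let $\lambda_*$ be regular, with $\Delta_c(\lambda_*)>0$. Its ground state has finite weight and a constant polarization $P_*$. For any sequence $\lambda_n\to\lambda_*$ and any ground states $\rho_n$ of $\lambda_n$:*

1. *$\mu_\pm(\lambda_n)\to\mu_\pm(\lambda_*)$, so the charge gap is continuous at $\lambda_*$.*
2. *For large $n$, $\rho_n$ has finite weight, and its polarization tends to $P_*$ in mean square.*
3. *$\lim_{\kappa\to0}\limsup_nW_n(\kappa)=0$.*

We first show that a height difference across a finite distance costs energy. We then carry this cost to arbitrarily long distances.

### An energy inequality

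Let $e$ be the energy density of the minimizers of $H$. For two intervals $I<I'$ of length $R$, with at least $R$ sites between them, define

$$K(x,y)=\sum_{x<z\le y}(K_z-e),\qquad K(I,I')=\frac1{R^2}\sum_{x\in I,\,y\in I'}K(x,y).$$

Thus $K(I,I')$ is the energy in a window with soft edges. A sharp window can lie below the ground-state energy by an amount of order one. For a soft window this deficit disappears.

**Proposition 2.** *Suppose that $\lambda_*$ has a unique minimizer. For every $\delta>0$ there are $R_0$ and a neighborhood of $\lambda_*$ in which, for all $R\ge R_0$, all such $I,I'$ and every minimizer $\rho$,*

$$K(I,I')\ge-\delta,\tag{7}$$

$$H_\rho\ge K(I,I')-2\delta.\tag{8}$$

The proof is given in Appendices A and B. Inequality (7) refines the Anderson bound [17] and is a lattice counterpart of the energy inequalities of conformal field theory [18].

We also use the IMS localization formula [19]. Let $F$ be a real function of at most four averages $m_I$ with $|I|=L$. Suppose that it is invariant under a common integer shift of the heights and has Lipschitz constant $\Lambda$. Up to such a shift, $T_{x,x+1}$ changes only $h_x$. Hence at most $4L$ terms contribute to $[F,[F,H]]$, each with norm at most $C(\Lambda/L)^2$. It follows that

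$$\langle F\Omega,H_\rho F\Omega\rangle=-\tfrac12\rho([F,[F,H]])\le C\Lambda^2/L.\tag{9}$$

For at most four such functions with $\sum_aF_a^2=1$,

$$\sum_aF_aH_\rho F_a=H_\rho-\tfrac12\sum_a[F_a,[F_a,H]]\le H_\rho+C\Lambda^2/L.\tag{10}$$

### The cost of a height difference

We now prove Theorem 1. Fix $\mu$ and $\gamma>0$ such that $\mu\pm\gamma$ lie strictly inside the lobe of $\lambda_*$, and absorb $-\mu N$ into $H$. Below, $\rho$ is any minimizer of a nearby $\lambda$. Its filling is not yet known.

The Hamiltonians $H_*$ and $H_*\mp\gamma N$ have the same unique minimizer $\rho_*$ and the same energy density. Write $Q(I,I')=m_{I'}-m_I$. Applying Eq. (7) to $H_*\mp\gamma N$ gives

$$K_*(I,I')\ge\pm\gamma Q(I,I')-\delta .$$

Let $I$ and $I'$ lie in a stretch of length $5\ell$. For $\lambda$ in a neighborhood that depends on $\ell$, we have $\|K(I,I')-K_*(I,I')\|\le\delta$. Equation (8) then gives $H_\rho\ge\pm\gamma Q-4\delta$.

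To combine the two signs, take $F_+=\sin\alpha(Q)$ and $F_-=\cos\alpha(Q)$. Here $\alpha$ rises linearly from $0$ to $\pi/2$ on $|Q|\le\delta/\gamma$ and is constant on either side. Then $\gamma Q(F_+^2-F_-^2)\ge\gamma|Q|-\delta$. For large $R$ the error in Eq. (10) is below $\delta$, and we obtain

$$H_\rho\ge\gamma|Q(I,I')|-6\delta.\tag{11}$$

At $\lambda=\lambda_*$ this holds at every distance. Evaluating it on $Q\Omega$ and using Eq. (9),

$$\gamma\|Q\|_2^3\le\gamma\rho_*(|Q|^3)\le6\delta\|Q\|_2^2+C/R .$$

So $\|Q\|_2$, and with it $\|h_y-h_x\|_2$, is bounded uniformly in the distance. By Eq. (5), $\rho_*$ has finite weight. A unique minimizer is ergodic, so $P_*$ is constant. If $d(s)$ denotes the distance from $s$ to $P_*+\mathbb Z$, Eq. (6) gives $\rho_*(d(M_R))\to0$ as $R\to\infty$.

We measure the departure from a flat height profile by

$$Y_L(x)=\min_{p\in\mathbb Z}\ \max_{i=0,1}\big|m_{[x+iL,\,x+(i+1)L)}-P_*-p\big| .$$

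Let $c_L(\theta)$ be the largest $c\le1$ such that $H_\rho\ge c$ on local vectors supported on $\{Y_L(x)\ge\theta\}$. It is independent of $x$ and nondecreasing in $\theta$.

Fix $0<\eta\le1/8$. Put $\delta=\gamma\eta/48$ and $c=\min(1,\gamma\eta/4)$. Choose $R$ large enough for Eq. (11) and for $\rho_*(d(M_R))\le\eta/8$. We claim that

$$c_\ell(\eta)\ge c\tag{12}$$

for every large multiple $\ell=nR$ and all $\lambda$ close enough to $\lambda_*$, depending on $\ell$.

To see this, divide $[0,2\ell)$ into intervals $I_1,\dots,I_{2n}$ of length $R$. Take a reference interval $I_0=[x,x+R)$ with $x\in J=[-\ell-2R,-2R)$. The triangle inequality gives

$$Y_\ell(0)\le d(m_{I_0})+\frac1n\sum_{j=1}^{2n}|Q(I_0,I_j)|.\tag{13}$$

Let $\psi$ be a local unit vector of energy $E\le1$. By Eq. (8), its energy in $J$ exceeds $\ell e$ by at most $1+2\delta+CR$. As $\ell\to\infty$ and $\lambda\to\lambda_*$, every limit point of its translates averaged over $J$ is therefore a minimizer of $\lambda_*$, and so equals $\rho_*$. For large $\ell$ and nearby $\lambda$, the average of $\langle d(m_{I_0})\rangle_\psi$ over $x\in J$ is thus at most $\eta/4$, uniformly in $\psi$ and $\rho$. Equations (11) and (13) now give

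$$\langle Y_\ell(0)\rangle_\psi\le\eta/4+2(E+6\delta)/\gamma=\eta/2+2E/\gamma .$$

If $\psi$ is supported on $\{Y_\ell(0)\ge\eta\}$, this forces $E\ge\gamma\eta/4$, which proves Eq. (12).

### Passing to long distances

For $\theta+\epsilon\le1/2$ we have the recursion

$$c_{2L}(\theta+\epsilon)\ge c_L(\theta)-\frac{C}{L\epsilon^2}.\tag{14}$$

Indeed, suppose that $Y_L(0)$, $Y_L(L)$ and $Y_L(2L)$ are all below $\theta+\epsilon$. Consecutive pairs of intervals share one interval, so the three minimizing integers agree and $Y_{2L}(0)<\theta+\epsilon$.

For $i=0,1,2$, let $\alpha_i$ rise linearly from $0$ to $\pi/2$ as $Y_L(iL)$ goes from $\theta$ to $\theta+\epsilon$, and be constant on either side. The squares of the four functions

$$\sin\alpha_0,\qquad\cos\alpha_0\sin\alpha_1,\qquad\cos\alpha_0\cos\alpha_1\sin\alpha_2,\qquad\cos\alpha_0\cos\alpha_1\cos\alpha_2$$

sum to one. The last function vanishes on $\{Y_{2L}(0)\ge\theta+\epsilon\}$. Each of the others is supported on a set $\{Y_L(iL)\ge\theta\}$. Equation (10) yields Eq. (14).

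We iterate with $L_j=2^j\ell$ and $\epsilon_j=2^{-j/3}\eta/5$. Then $\sum_j\epsilon_j<\eta$, and the total energy loss is at most $C/(\ell\eta^2)$. For large $\ell$ we obtain $c_{L_j}(2\eta)\ge c/2$ for every $j$. The neighborhood of $\lambda_*$ was fixed at the first scale and does not shrink during the iteration.

Set $Z_j=\max(Y_{L_j}(0)-2\eta,0)$. The vector $Z_j\Omega$ is supported on $\{Y_{L_j}(0)\ge2\eta\}$, so Eq. (9) gives

$$\|Z_j\|_2^2\le C/(cL_j).$$

Let $p_j$ be a minimizing integer in $Y_{L_j}(0)$. Both $M_{L_j}$ and $M_{L_{j+1}}$ lie within $2\eta+Z_j$ of $P_*+p_j$. Hence $|p_{j+1}-p_j|\le\frac12+Z_j+Z_{j+1}$. The left side is an integer, so it is at most $2(Z_j+Z_{j+1})$. Summing over scales, we find for large $\ell$

$$\|M_{L_j}-P_*-p_0\|_2\le2\eta+4\sum_i\|Z_i\|_2\le3\eta\qquad\text{for all }j.\tag{15}$$

All three assertions follow from Eq. (15).

First, $\rho(M_L)=\rho(q_0)(L-1)/2$ stays bounded along $L_j$, so $\rho(q_0)=0$. Thus each $\mu$ strictly inside the lobe of $\lambda_*$ belongs to $[\mu_-(\lambda),\mu_+(\lambda)]$ for nearby $\lambda$. In the other direction, convexity gives $\mu_+(\lambda)\le[e(\lambda,\nu)-e(\lambda,0)]/\nu$ for $\nu>0$. Hence $\limsup\mu_+(\lambda)\le\mu_+(\lambda_*)$, and similarly $\liminf\mu_-(\lambda)\ge\mu_-(\lambda_*)$. This proves assertion 1. It also shows that Eq. (15) applies to every nearby ground state.

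Second, Eq. (5) shows that $\rho$ has finite weight. Letting $j\to\infty$ in Eq. (15) gives $\|u_0+P_*+p_0\|_2\le3\eta$. Since $\eta$ is arbitrary, assertion 2 follows.

Third, comparing this limit with $j=0$ gives $\|\bar u_\ell\|_2\le6\eta$. The first factor under the integral in Eq. (6) is at least $4/\pi^2$ for $|k|\le\pi/\ell$. Therefore $W(\pi/\ell)\le9\pi^2\eta^2$, which proves assertion 3. ∎

## IV. Dynamic probes: absorption spectra

### MI-HI phase transition

**Theorem 3.** *Let $\lambda_*$ be regular and inversion symmetric. Suppose that two sequences of parameters converge to $\lambda_*$, with finite-weight ground states of polarization $0$ and $1/2$ respectively. Then:*

1. *$\Delta_c(\lambda_*)=0$, and $\Delta_c(\lambda)\to0$ as $\lambda\to\lambda_*$.*
2. *Along at least one of the sequences, for every $\kappa>0$ and $\omega_0>0$,*

$$\liminf_nW_n(\kappa,\omega_0)\ge\frac14 .\tag{16}$$

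*If $\rho_*$ has infinite weight, then $W_n(\kappa,\omega_0)\to\infty$ along both sequences.*

*Proof.* If $\Delta_c(\lambda_*)$ were positive, Theorem 1 would give the two polarizations a common limit. So $\Delta_c(\lambda_*)=0$. The convexity argument of Sec. III shows that $\Delta_c$ is upper semicontinuous everywhere, which completes assertion 1.

By regularity, both sequences of states converge to $\rho_*$, and so their static structure factors converge weakly. The quantity $W(\pi)$ is lower semicontinuous under this convergence, and $W(\pi)\le W(\kappa)+C/\kappa^2$. If $\rho_*$ has infinite weight, it follows that $W_n(\kappa)\to\infty$. By Eq. (4), $W_n(\kappa,\omega_0)\to\infty$ as well.

Suppose instead that $\rho_*$ has finite weight. In any decomposition of $\rho_*$ into two translation-invariant states, both have bounded $\|h_x\|_2$. They therefore have filling $\bar n$ and are ground states. By uniqueness, $\rho_*$ is ergodic and inversion symmetric, so $P_*\in\{0,1/2\}$.

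Choose the sequence with polarization $P_*+1/2$. Along it, Eq. (6) gives $|\bar u_L|\ge\frac12-d(M_L)$, where $d$ is again the distance to $P_*+\mathbb Z$. Consequently

$$\Big[\tfrac12-\rho_n(d(M_L))\Big]^2\le\|\bar u_L\|_2^2\le W_n(\kappa)+\frac{C}{L^2\kappa^4}.$$

The observable $d(M_L)$ is local, and $\rho_*(d(M_L))\to0$. Letting $n\to\infty$ and then $L\to\infty$ gives $\liminf_nW_n(\kappa)\ge1/4$ for every $\kappa$. Finally, Eq. (4) gives $W_n(\kappa,\omega_0)\ge W_n(\kappa')-C\kappa'/\omega_0$ for $\kappa'\le\kappa$. Letting $\kappa'\to0$ proves Eq. (16). ∎

The first assertion identifies the soft excitations. The unique state $\rho_*$ is gauge invariant, so its excitations can be labeled by an integer charge $N$. Since $\Delta_c=0$, it ceases to be a minimizer under any shift of $\mu$. By fact (F1) of Appendix A, neither of the operators $H_{\rho_*}\mp\epsilon N$ is nonnegative for any $\epsilon>0$. There are thus states of positive charge, and states of negative charge, with arbitrarily small energy per particle. For the model (1) with $t>0$, the Perron-Frobenius theorem places the lowest state of each particle number on a ring at zero momentum.

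The second assertion makes the softening measurable. In the gapped MI and HI there is no elastic contribution to $S$, so Eq. (16) is a bound on actual absorption. A Luttinger liquid, whose static structure factor is proportional to $|k|$, falls in the divergent case.

### HI-DW phase transition

The index of the density wave can be read off at $t=0$. Take $\bar n=1$, $U>0$ and only $V_1=V\ge0$. Up to a constant and a chemical potential, Eq. (1) becomes

$$\sum_x\Big[\frac V2(q_x+q_{x+1})^2+\Big(\frac U2-V\Big)q_x^2\Big]\qquad(2V<U),$$

$$\sum_x\Big[\frac U4(q_x+q_{x+1})^2+\Big(V-\frac U2\Big)n_xn_{x+1}\Big]\qquad(2V>U).$$

Since $s^2\ge|s|$ for integer $s$, both have $\Delta_c>0$. The first has the single ground state $|111\ldots\rangle$, with $P=0$. The only ground state of the second is the equal mixture of $|2020\ldots\rangle$ and its translate. It has $u_x=\pm1/2$ and $P=1/2$.

**Corollary 4.** *Along a continuous path of inversion-symmetric regular points with $\Delta_c>0$, the polarization is constant, and $W(\kappa)\to0$ uniformly as $\kappa\to0$. In particular:*

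1. *Every state reached along such a path from the atomic DW has the Haldane value $P=1/2$.*
2. *Every inversion-symmetric path from the atomic MI to the atomic DW contains a point with $\Delta_c=0$ or with more than one ground state.*

*Proof.* By Theorem 1, $P$ is continuous along the path, and it takes values in $\{0,1/2\}$. The uniform decay of $W$ follows from assertion 3 of that theorem and compactness of the path. ∎

Symmetry breaking alone would allow the DW to melt into the MI through an Ising transition with an open charge gap. The corollary excludes this. It also shows that a continuous HI-DW transition with $\Delta_c>0$ brings no weight to $k=\omega=0$, whatever its gapless neutral modes. The weight (3) therefore distinguishes the two transitions by a margin of at least $1/4$.

## V. A solvable transition

We now show that Eq. (16) cannot be improved, using a matrix-product transition of the type studied in Refs. [20,21]. Take $\bar n=1$ and $n_{\max}=2$, and label the site states by $q=+,0,-$. For real $s$, let $g=\max(s,0)$ and $D=\max(-s,0)$. Set $V_j=0$ and

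$$T=|{++}\rangle\langle{++}|+|{--}\rangle\langle{--}|+\sum_{a=\pm,0}|\chi_a\rangle\langle\chi_a|+\frac D2(q_x^2+q_{x+1}^2),$$

$$\chi_\pm=|{\pm}0\rangle-|0{\pm}\rangle,\qquad\chi_0=|{+-}\rangle+|{-+}\rangle-g|00\rangle .$$

This interaction is nonnegative, inversion symmetric and continuous in $s$. For $s<0$ its ground state has $q_x=0$ everywhere, so $P=0$ and $W=0$.

For $s\ge0$, the amplitudes of a zero-energy state on an interval depend only on the word obtained by deleting the zeros. They vanish on words containing $++$ or $--$, and they obey

$$\psi(\cdots{+-}\cdots)+\psi(\cdots{-+}\cdots)=s\,\psi(\cdots\cdots).$$

At $s=0$, every word of three or more letters has zero amplitude. The only ground state again has $q_x=0$, so this point is regular.

For $s>0$, the relations are solved by the matrix product state with $A^0=1$ and $A^\pm=\sqrt s\,\sigma^\pm$. They leave at most four independent solutions on an interval, so $H$ is a gapped parent Hamiltonian of this state [22]. The height switches between two neighboring values with probability $s/(1+s)$ per site. Thus $u_x=\pm1/2$, $P=1/2$ and $W(\pi)=1/4$. The hypotheses of Theorem 3 hold at $s=0$, and Eq. (16) is an equality as $s\downarrow0$.

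The same example shows why $\Delta_c$ must be defined through the width of the lobe. Take $\bar n=3$ and $n_{\max}=6$, use $q=0,\pm3$ as the three states above, and add a unit energy for every other occupation. The polarization jumps by $3/2\equiv1/2$ at $s=0$. Yet any excitation whose charge is not a multiple of three costs at least one unit throughout. Topology forces charged excitations to soften, but whether they carry unit charge, as in Ref. [5], depends on the model.

## VI. Conclusion

The charged, zero-momentum character of the MI-HI transition does not depend on a sine-Gordon description. Any continuous transition that changes the index closes the charge gap and concentrates a Bragg weight of at least $1/4$ at zero momentum and frequency. A continuous transition that keeps the charge gap open preserves the index and concentrates no weight there.

The proof requires a finite occupation cutoff, and it gives no estimate for the size of the neighborhoods involved. We have not proved that the model (1) has an HI phase, that its transitions are continuous, or that its charge gap is open on the HI-DW line. The evidence for these statements is numerical and field theoretical [1,2,6]. Line shapes, including the peak at $k=\pi$, still require a critical theory as in Ref. [5]. A quantitative form of Proposition 2 would be the natural first step toward bounds on how fast the charge gap closes.

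## Appendix A: Reconnecting two chains

Call a state $\sigma$ *locally stable* if $\sigma(A^\dagger[H,A])\ge0$ for all local $A$. We use three published facts.

**(F1)** A translation-invariant state is locally stable if and only if it is a minimizer. Locally stable states form a weak\*-compact convex set whose extreme points are pure. For such a state, $H_\sigma\ge0$ and $H_\sigma A\Omega=[H,A]\Omega$. Local vectors form a core, and $e^{i\tau H_\sigma}$ lies in the von Neumann algebra generated by the observables. In an ergodic state, the only translation-invariant vectors are multiples of $\Omega$. See Ref. [23], Secs. 4.3, 5.3.3 and 6.2.

**(F2)** If a unitary group with generator bounded below leaves a von Neumann algebra $\mathcal M$ invariant, the same automorphisms of $\mathcal M$ are implemented by a unitary group inside $\mathcal M$ with nonnegative generator. This is the Borchers-Arveson theorem [23, Theorem 3.2.46].

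**(F3)** Let $\mathcal M$ be a factor on a separable Hilbert space, generated by an increasing sequence of matrix algebras. Then $\sum_ia_i\otimes b_i\mapsto\sum_ia_ib_i$, with $a_i\in\mathcal M$ and $b_i\in\mathcal M'$, is isometric for the minimal tensor norm. This combines theorems of Connes [24] and of Effros and Lance [25].

Take two copies of the chain, with total Hamiltonian $\mathbb H$. Let $B$ be the sum of the terms that cross the bond $(0,1)$. Write $B_{ij}$ for this coupling placed between the left half of copy $i$ and the right half of copy $j$. Reconnecting the halves crosswise adds the bounded operator

$$X=B_{12}+B_{21}-B_{11}-B_{22}.$$

**Lemma 5.** *For any locally stable state $\rho$, we have $\inf{\rm spec}(\mathbb H_\rho+X)\le0$ in the representation of $\rho\otimes\rho$.*

*Proof.* First let the state be pure. The von Neumann algebras $\mathcal M$ and $\mathcal N$ of the two half-chains commute and together generate all bounded operators, so they are factors. Both are invariant under the dynamics generated by $H_\rho-B$. By (F2),

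$$H_\rho=H_L+H_R+B+{\rm const},$$

with $H_L,H_R\ge0$ affiliated with $\mathcal M$ and $\mathcal N$.

Following the truncation idea of Ref. [26], replace $H_L$ and $H_R$ by $\min(H_L,\Lambda)$ and $\min(H_R,\Lambda)$ in both copies. The resulting operator $\mathbb H_\Lambda$ has nonpositive vacuum expectation. By (F3), the C\*-algebra generated by the four half-chain algebras is their minimal tensor product. Exchanging the two factors $\mathcal N$ is an automorphism of this algebra, and it maps $\mathbb H_\Lambda$ to $\mathbb H_\Lambda+X$. So there is a unit vector $\xi$ with $\langle\mathbb H_\Lambda+X\rangle_\xi\le1/\Lambda$.

Let $\Pi$ project onto the subspace where all four half-chain energies are at most $\Lambda$. The truncated energies have bounded expectation in $\xi$, so $\|(1-\Pi)\xi\|^2=O(1/\Lambda)$. Replacing $\xi$ by $\Pi\xi$ does not increase their expectation, and it changes that of the remaining bounded terms by $O(\Lambda^{-1/2})$. The truncation has no effect on $\Pi\xi$. Letting $\Lambda\to\infty$ proves the pure case.

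For a local operator $A$ on the two copies, define $a=A^\dagger A$ and $b=A^\dagger XA+{\rm Re}\,(A^\dagger[\mathbb H,A])$. Then

$$A^\dagger(\mathbb H+X)A=b+\tfrac12(a\mathbb H+\mathbb Ha).\tag{A1}$$

By Choquet's theorem, a general $\rho$ is the average of pure locally stable states under some probability measure. Pick a pure $\sigma$ in its support, and let $\delta>0$. By the pure case and the core property, some local $A$ satisfies $(\sigma\otimes\sigma)(b-\delta a)<0$.

This strict inequality persists on a closed convex neighborhood of $\sigma$. It therefore holds for the conditional average $\sigma'$ over that neighborhood. The neighborhood has positive measure, so $\sigma'\le{\rm const}\cdot\rho$. Hence $\sigma'$ is represented by a vector $\zeta$ obtained from $\Omega$ by an operator that commutes with all observables. By (F1), $H_\rho\zeta=0$. The vector $A(\zeta\otimes\zeta)$ then has mean energy below $\delta$ for $\mathbb H_\rho+X$. ∎

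The operator $A$ amounts to a postselection. We can avoid this by allowing the positions of the cuts to vary. Let $X_{xy}$ be $X$ translated by $x$ in the first copy and by $y$ in the second.

**Lemma 6.** *Let $\rho$ be an ergodic minimizer and $\delta>0$. There are finitely many local operators $G_\alpha$, with $\sum_\alpha G_\alpha^\dagger G_\alpha=1$, and cut positions $(x_\alpha,y_\alpha)$, such that the energy change*

$$\mathcal D=\sum_\alpha G_\alpha^\dagger(\mathbb H+X_{x_\alpha y_\alpha})G_\alpha-\mathbb H$$

*satisfies $(\rho\otimes\rho)(\mathcal D)<\delta$.*

*Proof.* By Lemma 5, choose a local $A$ with $(\rho\otimes\rho)(a)=1$ and $(\rho\otimes\rho)(b)<\delta$. Let $A_{xy}$ be its translates, and let $\bar a,\bar b$ be the averages of the translates of $a,b$ over $1\le x,y\le n$. Put $\Gamma=2(1+\bar a)^{-1}$.

Take $G_{xy}=A_{xy}\Gamma/n$ with cuts $(x,y)$, and $G_0=\Gamma-1$ with cuts $(0,0)$. Since $\bar a\Gamma=2-\Gamma$,

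$$\sum_\alpha G_\alpha^\dagger G_\alpha=\Gamma(2-\Gamma)+(\Gamma-1)^2=1 .$$

By Eq. (A1), the terms of $\mathcal D$ that contain $\mathbb H$ explicitly are

$$\tfrac12\big[(2-\Gamma)\mathbb H\Gamma+\Gamma\mathbb H(2-\Gamma)\big]+(\Gamma-1)\mathbb H(\Gamma-1)-\mathbb H=0 .$$

Only the bounded part of $\mathbb H$ that meets the support of the $G_\alpha$ matters in this identity. We are left with $\mathcal D=\Gamma\bar b\Gamma+G_0XG_0$.

The mean ergodic theorem in each copy gives $(\bar a-1)\,\Omega\otimes\Omega\to0$ as $n\to\infty$. Hence $G_0\,\Omega\otimes\Omega\to0$, and $(\rho\otimes\rho)(\mathcal D)\to(\rho\otimes\rho)(b)<\delta$. ∎

## Appendix B: Proof of the energy inequality

Let $\beta$ bound the total norm of the terms that cross a bond, uniformly near $\lambda_*$. An open chain of $n$ sites has energy at least $ne-\beta$. Otherwise, repeating its lowest state periodically would give an energy density below $e$. It follows that $K(x,y)\ge-2\beta$.

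**The edges of a low-energy window resemble $\rho_*$.** To prove Eq. (7), it suffices to consider states $\sigma$ with $\sigma(K(I,I'))<0$. With $x_1=\max I$ and $y_1=\min I'$,

$$K(I,I')=\frac1R\sum_{x\in I}K(x,x_1)+K(x_1,y_1)+\frac1R\sum_{y\in I'}K(y_1,y).$$

The nonnegative numbers $\sigma(K(x,x_1))+2\beta$, for $x\in I$, therefore sum to at most $6\beta R$. Among the $\lceil\sqrt R\rceil$ leftmost points $x$, one of these numbers is at most $6\beta\sqrt R$. Adding the omitted terms gives

$$\sum_{z\in I}\sigma(K_z-e)\le C\sqrt R .$$

Let $\bar\sigma_I$ be the average of the translates of $\sigma$ over $I$. As $R\to\infty$ and $\lambda\to\lambda_*$, every limit point of $\bar\sigma_I$ is a minimizer of $\lambda_*$. Thus $\bar\sigma_I$ converges to the unique minimizer $\rho_*$, uniformly in $\sigma$. The same holds for $\bar\sigma_{I'}$.

**The cost of one junction.** Fix the measurement of Lemma 6 for $\rho_*$ and $H_*$. Let $[-r,r]$ contain its support and all its cuts, in both copies. For a nearby $\lambda$, let $H^{12}_\alpha$ be the Hamiltonian of the chain formed by the sites $\le x_\alpha$ of copy 1 and the sites $>y_\alpha$ of copy 2, with $e$ subtracted per site. Define

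$$\mathcal D_{12}=\sum_\alpha G_\alpha^\dagger H_\alpha^{12}G_\alpha-\sum_{z\le0}(K_z^{(1)}-e)-\sum_{z>0}(K^{(2)}_z-e).$$

Terms that neither meet nor straddle $[-r,r]$ cancel. The rest converge in norm and depend continuously on $\lambda$. If $\mathcal D_{21}$ is defined in the same way for the other reconnected chain, then $\mathcal D_{12}+\mathcal D_{21}=\mathcal D$.

We symmetrize the measurement by exchanging the roles of the copies with probability $1/2$. The two contributions then have equal expectation in $\rho_*\otimes\rho_*$. At $\lambda_*$, each is below $\delta/2$.

**Splicing.** Take $n$ independent copies of $\sigma$. In copy $i$, choose $s_i\in I$ and $s'_i\in I'$ uniformly and independently. For each $i<n$, apply the measurement around $s_i'$ in copy $i$ and around $s_{i+1}$ in copy $i+1$. For $R>8r$ these measurements act on disjoint sets of sites.

Join the middle pieces at the measured cuts into one open chain, which starts after $s_1$ and ends at $s_n'$. For every outcome, its energy is at least $-\beta$ once $e$ is subtracted per site.

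A term of range at most $R/2$ meets or straddles at most one junction, and the other measurements leave its average unchanged. Longer terms that meet or straddle a given junction have total norm at most $Cr\sum_{j>R/2}j|V_j|$. Averaging over positions and outcomes therefore gives

$$-\beta\le n\,\sigma(K(I,I'))+(n-1)\Big[(\bar\sigma_{I'}\otimes\bar\sigma_I)(\mathcal D_{12})+Cr\sum_{j>R/2}j|V_j|\Big]+O(1),$$

where the last term comes from the two ends and is bounded in $n$. For large $R$ and $\lambda$ near $\lambda_*$, the bracket is below $\delta$. Dividing by $n$ and letting $n\to\infty$ proves Eq. (7).

**Comparison with the excitation energy.** Let $\rho$ be a minimizer of $\lambda$. We first bound $K(x,y)\Omega$. Let $B'$ collect the terms that join $(x,y]$ to its complement, so that $\|B'\|\le2\beta$. The Hilbert space factorizes accordingly, with

$$H_\rho-B'=H_{\rm in}\otimes1+1\otimes H_{\rm out}.$$

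Subtract from each summand the bottom of its spectrum. This leaves two commuting nonnegative operators, whose sum applied to $\Omega$ has norm at most $4\beta$. The same bound then holds for each of them. Since $K(x,y)$ has zero mean and differs from $H_{\rm in}$ by a constant and terms of norm at most $\beta$, we get $\|K(x,y)\Omega\|\le5\beta$.

The Fatou argument of Eq. (5), applied to $(K_0-e)\Omega$, now yields a vector $\xi$ with

$$K(x,y)\Omega=\mathsf U^y\xi-\mathsf U^x\xi.\tag{B1}$$

Choose intervals $I_-$ far to the left of $I$ and $I_+$ far to the right of $I'$, both of length $R$. By Eq. (7),

$$K(I_-,I_+)=K(I_-,I)+K(I,I')+K(I',I_+)\ge K(I,I')-2\delta .$$

The expectation of the left side in a local vector $A\Omega$ is

$$\langle A\Omega,[K(I_-,I_+),A]\Omega\rangle+\langle A^\dagger A\Omega,K(I_-,I_+)\Omega\rangle .$$

Average the positions of $I_\pm$ over $\pm[L,2L]$ and let $L\to\infty$. The first term tends to $\langle A\Omega,H_\rho A\Omega\rangle$. The second tends to zero by Eq. (B1) and the mean ergodic theorem. This proves Eq. (8). ∎

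## References

[1] E. G. Dalla Torre, E. Berg and E. Altman, Phys. Rev. Lett. **97**, 260401 (2006).

[2] E. Berg, E. G. Dalla Torre, T. Giamarchi and E. Altman, Phys. Rev. B **77**, 245119 (2008).

[3] F. Pollmann, A. M. Turner, E. Berg and M. Oshikawa, Phys. Rev. B **81**, 064439 (2010).

[4] L. Su *et al.*, arXiv:2505.17009.

[5] E. G. Dalla Torre, arXiv:1304.3628.

[6] S. Ejima, F. Lange and H. Fehske, Phys. Rev. Lett. **113**, 020401 (2014).

[7] B. Grémaud and G. G. Batrouni, arXiv:1508.02114.

[8] M. Nakamura and S. Todo, Phys. Rev. Lett. **89**, 077204 (2002).

[9] H. Tasaki, Phys. Rev. Lett. **121**, 140604 (2018); arXiv:2111.07335.

[10] Y. Ogata, Commun. Math. Phys. **374**, 705 (2020); **385**, 1245 (2021).

[11] H. Tasaki, arXiv:2609.34119.

[12] R. Verresen, R. Thorngren, N. G. Jones and F. Pollmann, Phys. Rev. X **11**, 041059 (2021).

[13] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

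[14] Y. Onishi and L. Fu, Phys. Rev. Lett. **133**, 206602 (2024).

[15] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[16] M. Aizenman, S. Goldstein and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[17] P. W. Anderson, Phys. Rev. **83**, 1260 (1951); see also J. Eisert, arXiv:2301.06142.

[18] C. J. Fewster and S. Hollands, Rev. Math. Phys. **17**, 577 (2005).

[19] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[20] A. Klümper, A. Schadschneider and J. Zittartz, Europhys. Lett. **24**, 293 (1993).

[21] M. M. Wolf, G. Ortiz, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **97**, 110403 (2006).

[22] M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[23] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2, 2nd ed. (Springer, 1987 and 1997).

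[24] A. Connes, Ann. of Math. **104**, 73 (1976).

[25] E. G. Effros and E. C. Lance, Adv. Math. **25**, 1 (1977).
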